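# Uniqueness of the Heterotic String Soliton in Six to Ten Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider any quantum theory of gravity with sixteen supercharges in $6\le d\le10$ dimensions whose three-form field strength contains a Lorentz Chern–Simons term of the heterotic sign. We assume that its BPS index on a circle converges, that the index respects large diffeomorphisms, and that massless charged particles are ordinary gauge bosons. If a single winding state has nonzero index, then the indices for all electric charges are those of a perturbative heterotic string. In ten dimensions this yields level one and the group $Spin(32)/Z_2$ for the type I soliton, without reference to its core. For $d=10,9,8,7,6$ there are exactly $1,2,2,6,11$ possible spectra on the circle, and all are realized.

## 1. Introduction

The duality between the type I and $SO(32)$ heterotic theories [1] predicts that the first contains the heterotic string as a soliton. Dabholkar [2] and Hull [3] exhibited the classical solution, and [2] found 496 left-moving charged zero modes on it. Three points were left open there. The level of the current algebra was assumed to be one. The group $Spin(32)/Z_2$ was selected by asking for holomorphic factorization. Finally, the core is singular, so one had to trust that corrections leave the zero modes intact. Here we show that consistency conditions in spacetime fix the BPS spectrum of the soliton, whatever resolves its core. The same conditions classify such strings down to six dimensions.

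At weak type I coupling the singly charged soliton is a D-string, whose worldsheet theory is known [4]. Its multiply wound states were matched in [5], given a conjectured infrared limit. Less is known without a microscopic description. Anomaly inflow and completeness of the spectrum constrain the ten-dimensional gauge group [6]. With a strong form of the distance conjecture, they give the bounds $\kappa\le1$ on the Lorentz Chern–Simons coefficient and $r\le26-d$ on the rank [7]. For $d\ge7$, cobordism, small instantons and one-form symmetries restrict the ranks and groups further [8–10]. In six dimensions, the known heterotic vacua have been related [11] to the holomorphic conformal field theories with $c=24$ [12,13]. To our knowledge, neither this list nor the multiplicities of massive states have been derived without assuming a string construction.

Our result is the following. Suppose that $\kappa>0$, which is automatic in ten dimensions, and that the three assumptions stated in the next section hold. If some state of any nonzero winding number has nonzero index, then $\kappa=1$, the string of unit charge exists, and the indices are invariant under T-duality. Moreover, the charge lattice and all the indices coincide with those of a heterotic string from a list of eleven. We assume no worldsheet theory, completeness hypothesis or distance conjecture.

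The derivation uses several known ideas. The index is organized as in [14]. Meromorphic Jacobi forms have been constrained by their poles in related problems [15]. The Hecke formula for multiple strings is that of [16], and the link between BPS states and automorphic products goes back to [17]. Below ten dimensions we also use the recently completed classification of automorphic products of singular weight [18–20]. Our contribution is to show that the spacetime conditions force the spectrum to define such a product.

The next section determines the form of the spectrum and settles the ten-dimensional case. Section 3 gives the classification in lower dimensions, and the last section discusses the scope of the result.

## 2. The BPS Spectrum of the Soliton String

We consider supergravity with sixteen supercharges and a gauge group of rank $r$ in $6\le d\le10$ dimensions, taking the nonchiral theory for $d=6$. The electric charges $P$ form a discrete group in a space with a quadratic form $P^2=P_L^2-P_R^2$ of signature $(r,10-d)$. The Chern–Simons terms in $H$ assign to a string of integer charge $N$ the anomaly polynomial [6,7]

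$$I_4=N\left(\tfrac12F\cdot F-\tfrac12\kappa\,p_1\right). \tag{2.1}$$

This normalizes $P^2$ and defines the integer $\kappa$, which equals one for a fundamental heterotic string. We take $\kappa>0$. In ten dimensions the two terms occur in the fixed combination ${\rm tr}R^2-\frac1{30}{\rm Tr}F^2$. The soliton then carries a current algebra of level $\kappa N$, and the roots have $P^2=2/\kappa$.

Compactify on a circle. A particle has winding number $N$, integer momentum $n$ and charge $P$, and we write

$$\gamma=(N,n,P),\qquad \gamma^2=P^2-2Nn .$$

For $d=6$ the charge of the magnetic string is kept zero. The BPS states of charge $\gamma$ form a vector multiplet tensored with a representation of $Spin(d-2)$. Rotate two transverse planes by the angles $\pm2\pi z$, put $y=e^{2\pi iz}$, and let $\Omega(\gamma;y)$ be the supertrace of this rotation in that representation.

Long multiplets do not contribute to $\Omega$, so it is independent of the moduli, including the coupling. By CPT it is even in $\gamma$. For $e=(0,1,0)$ it counts the Kaluza–Klein modes of the massless fields, which give a vector of $Spin(d-2)$ and $r$ singlets. Thus

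$$\Omega(e;y)=\ell+2(y-2+y^{-1}),\qquad \ell\equiv r+d-2 . \tag{2.2}$$

Now make Euclidean time periodic, so that spacetime contains a torus with modulus $\tau$ and real Wilson lines $v=(a,b)$. With $q=e^{2\pi i\tau}$ and $s(z)=y^{1/2}-y^{-1/2}$, define for $N\ge1$

$$f_N(\tau,z;v)=\sum_{n,P}\Omega(N,n,P;y)\;q^{\,n+P\cdot a+Na^2/2}\;e^{2\pi i\,b\cdot(P+Na/2)}\;e^{-2\pi\tau_2(P+Na)_R^2/N}, \tag{2.3}$$

$$F_N(\tau,z;v)=\sum_{k|N}k^{7-d}\,\frac{f_{N/k}(k\tau,kz;a,kb)}{s(kz)^2}. \tag{2.4}$$

The exponents in (2.3) are the BPS energy and momentum at large radius, with the tension subtracted.

To see the meaning of $F_N$, change the rotation angles to $2\pi(\delta\pm z)$. Long multiplets enter the free energy at order $\delta^4$, so the term of order $\delta^2$ comes from the gas of BPS particles, as in [14]. A particle of winding $N/k$ that goes $k$ times around the time circle has weight $1/k$. Its vector multiplet gives a factor $(k\delta)^2s(kz)^2$, and its motion in the two planes gives $s(kz)^{-4}$. The remaining momenta give $(N/k^2\tau_2)^{(d-6)/2}$. At large area, the sector in which the string covers the torus $N$ times is therefore proportional to $\delta^2\tau_2^{(6-d)/2}F_N$.

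This term should be invariant under large diffeomorphisms of the torus, up to the anomaly (2.1). The parameter $\delta$ couples to right-moving fermion zero modes and transforms antiholomorphically. For an integer matrix $g=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ with determinant $w>0$, put $j=C\tau+D$ and

$$(F|_mg)(\tau,z;v)=|j|^{d-6}\,\bar j^{-2}\,e^{2\pi i\,mwCz^2/j}\,F\!\left(g\tau,\frac{wz}{j};\,w\,vg^{-1}\right). \tag{2.5}$$

As for ordinary Jacobi forms [21], one has $(F|_mg)|_{mw}g'=F|_m(gg')$. We can now state our assumptions.

**(i) Convergence.** For each $N$ there is a $c>0$ such that (2.3), expanded in powers of $y$, converges absolutely for $|{\rm Im}\,z|<c\tau_2$.

**(ii) Large diffeomorphisms.** $F_N|_{\kappa N}\,g=F_N$ for $g\in SL(2,Z)$, wherever both sides converge.

**(iii) Massless particles.** A BPS multiplet with $\gamma^2>0$ becomes massless at a finite distance in moduli space. There it must be the gauge multiplet of a root of a compact group. Thus if $\gamma^2>0$ and $\Omega(\gamma;y)\neq0$, then $\Omega(\gamma;y)=1$, the number $2\gamma\cdot\gamma'/\gamma^2$ is an integer for the charge $\gamma'$ of every state, and the Weyl reflection in $\gamma$ preserves $\Omega$.

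These are physical inputs, and the rest of the paper is deduced from them. We suppose throughout that $\Omega\ne0$ for at least one charge with $N\neq0$.

We first continue $F_N$ in $z$. Write $z=\alpha\tau+\beta$ with $\alpha,\beta$ real. Under $g\in SL(2,Z)$ the ratio ${\rm Im}\,z/\tau_2=\alpha$ becomes $D\alpha-C\beta$, which can be made arbitrarily small with coprime $C,D$. Every point is thus equivalent to one in the region of convergence, and (ii) extends $F_N$ to a meromorphic function on the whole $z$ plane.

Next we need a vanishing statement. Define

$$\Pi(\tau,z)=\prod_{p\ge1}\frac{(1-q^p)^4}{(1-yq^p)^2(1-y^{-1}q^p)^2}=1+2(y-2+y^{-1})\,q+\dots, \tag{2.6}$$

so that $\varphi=s(z)^2/\Pi$ is the weak Jacobi form of weight $-2$ and index one. Suppose that $G|_mg=G$ for all $g\in SL(2,Z)$, and that $s(z)^2G$ is holomorphic in $z$ with period one in some region $|{\rm Im}\,z|<c\tau_2$. We claim that

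$$G=0\quad\text{if }m>1,\qquad\quad \partial_z(\varphi G)=0\quad\text{if }m=1. \tag{2.7}$$

Indeed, $E=\varphi G$ is holomorphic in that region, and hence for all $z$ by the preceding paragraph. The transformation $\tau\to-1/\tau$ turns its periodicity into

$$E(z+\tau)=e^{2\pi i(m-1)(2z+\tau)}E(z).$$

If $E\ne0$, the argument principle gives it $2(1-m)$ zeros per period cell, which is impossible for $m>1$. For $m=1$ it is entire and doubly periodic, hence constant in $z$. This proves (2.7).

Let $N_0$ be the smallest positive winding number at which $\Omega$ is nonzero. Only $k=1$ contributes to (2.4), so $F_{N_0}=f_{N_0}/s(z)^2$ is a nonzero function to which (2.7) applies with $m=\kappa N_0$. Therefore

$$\kappa=N_0=1,\qquad f_1(\tau,z;v)=\Pi(\tau,z)\,f_1(\tau,0;v). \tag{2.8}$$

In ten dimensions this says that a soliton of level one exists, even if one initially knows only of a soliton with large charge.

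Let us now find the charges on this string, using the spectral flow argument familiar from worldsheet theories [22]. Let $\Lambda$ be the group generated by the $P$ that occur in $f_1$. Let $L$ consist of all vectors $\lambda$ with $\lambda\cdot\Lambda\subset Z$. Under $b\to b+\lambda$, the function $f_1$ is multiplied by $e^{\pi i\lambda\cdot a}$. Since $\tau\to-1/\tau$ sends $(a,b)$ to $(-b,a)$, it follows that

$$f_1(\tau,z;a+\lambda,b)=e^{-\pi i\lambda\cdot b}f_1(\tau,z;a,b).$$

By (2.3), this means that $\Omega(1,n,P;y)$ is unchanged under $P\to P+\lambda$ at fixed $\gamma^2$. Hence $L\subset\Lambda$, and $\lambda^2$ is even because $n$ must remain an integer. In particular $L$ is discrete, so $\Lambda$ has full rank. Thus $L$ is an even lattice with dual $\Lambda$.

Write $\mathcal D=\Lambda/L$, and let $[P]$ be the class of $P$. We may then set

$$\Omega(1,n,P;1)=c\!\left(n-\tfrac12P^2,[P]\right),\qquad h_\mu(\tau)=\sum_m c(m,\mu)\,q^m\quad(\mu\in\mathcal D).$$

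These series converge and have integer coefficients, so $m$ is bounded below. By the definition of $\Lambda$, the classes with $h_\mu\ne0$ generate $\mathcal D$.

We have $f_1(\tau,0;v)=\sum_\mu h_\mu(\tau)\Theta_\mu(\tau;v)$, where $\Theta_\mu$ are the Siegel–Narain theta functions of $L$. They are linearly independent as functions of $b$, and they transform with weights $(\frac r2,\frac{10-d}2)$ in the Weil representation of $\mathcal D$ [23]. By (ii), $f_1(\tau,0;v)$ has weights $(\frac{2-d}2,\frac{10-d}2)$. Therefore $h=(h_\mu)$ is a nonzero modular form of weight $-\ell/2$ in the dual Weil representation, holomorphic except for a possible pole at $q=0$.

We turn to the multiply wound states. The Hecke transform

$$F'_N=N^{7-d}\sum_{kM=N}\ \sum_{u=0}^{M-1}F_1\Big|_1\begin{pmatrix}k&u\\0&M\end{pmatrix} \tag{2.9}$$

obeys $F'_N|_Ng=F'_N$ for $g\in SL(2,Z)$. This is because its matrices represent all integer matrices of determinant $N$ modulo left multiplication by $SL(2,Z)$. A term of the sum equals

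$$M^{d-8}\,s(kz)^{-2}\,f_1\!\left(\frac{k\tau+u}{M},kz;\,Ma,\,kb-ua\right).$$

On inserting (2.3), all dependence on $u$ cancels except for the phase $e^{2\pi iun/M}$. The sum over $u$ gives a factor $M$ and restricts $n$ to multiples of $M$. Since $N^{7-d}M^{d-7}=k^{7-d}$, the function $F'_N$ has exactly the form (2.4), built from the indices

$$\Omega'(M,n,P;y)=\Omega(1,Mn,P;y).$$

Let $N\geq2$, and suppose that $\Omega=\Omega'$ for all positive winding numbers below $N$. The terms with $k>1$ then cancel in $F_N-F'_N$, leaving $(f_N-f'_N)/s(z)^2$. This vanishes by (2.7) with $m=N$. By induction $\Omega=\Omega'$ for all $N\ge1$. The charges $(N,n,P)$ and $(1,Nn,P)$ have the same $\gamma^2$, so

$$\Omega(\gamma;y)=\text{coefficient of }q^{-\gamma^2/2}\text{ in }\ h_{[P]}(\tau)\,\Pi(\tau,z). \tag{2.10}$$

So far we have not used (iii). It first bounds the pole of $h$. Let $c(m,\mu)q^m$ be the leading term of $h_\mu$. By (2.6), the coefficient of $q^{m+1}$ in $h_\mu\Pi$ is

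$$c(m+1,\mu)+2c(m,\mu)(y-2+y^{-1}).$$

This depends on $y$, so by (iii) it cannot belong to a charge with $\gamma^2>0$. Hence $m\ge-1$, and $\eta^{24}h$ is holomorphic at $q=0$. Its weight $12-\ell/2$ cannot be negative, which gives

$$r\le26-d. \tag{2.11}$$

Assumption (iii) also fixes the normalization of $h$. Having negative weight, $h$ must have a pole, so there is a root $\gamma=(1,n,P)$. For any such root, pairing with $e$ shows that $t=2/\gamma^2$ is a positive integer. Pairing with the states of unit winding then gives

$$tP\in L. \tag{2.12}$$

The Weyl reflection in $\gamma$ sends $e$ to $e+t\gamma$. This is a null vector of winding number $t$, and its class in $\mathcal D$ is zero by (2.12). According to (2.10), its index is $c(0,0)+2c(-1,0)(y-2+y^{-1})$. This must equal (2.2), so

$$h_0=q^{-1}+\ell+O(q). \tag{2.13}$$

In particular, for every $\lambda\in L$ the vector $\gamma_\lambda=(1,\frac12\lambda^2-1,\lambda)$ is a root with $\gamma_\lambda^2=2$. The reflection in $\gamma_0$ exchanges $N$ and $n$, which is T-duality. The integrality of $\gamma_\lambda\cdot\gamma'$ shows that every state, BPS or not, has its charge $P$ in $\Lambda$. Finally, these reflections preserve $\gamma^2$ and $[P]$, and any nonzero charge with $N=0$ acquires winding under one of them. With CPT, and with $h_{-\mu}=h_\mu$ from (ii) at $g=-1$, this extends (2.10) to all nonzero $\gamma$.

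We can now finish the ten-dimensional case. There $r=16$, so (2.11) is saturated and $\eta^{24}h$ has weight zero. It is therefore a constant vector $(x_\mu)$. By (iii) each $x_\mu$ is $0$ or $1$, and $x_0=1$ by (2.13). Let $S$ be the set where $x_\mu=1$. Invariance under $\tau\to-1/\tau$ reads

$$\sum_{\mu'\in S}e^{2\pi i\mu\cdot\mu'}=|\mathcal D|^{1/2}\,x_\mu .$$

Taking $\mu=0$ gives $|S|=|\mathcal D|^{1/2}$. For $\mu\in S$, every phase on the left must then equal one. But $S$ generates $\mathcal D$, whose pairing is nondegenerate, so $\mathcal D=0$.

Thus $\Lambda$ is even and self-dual. It contains the roots of the gauge algebra, which have $P^2=2$ since $\kappa=1$. For $so(32)$ it is the weight lattice of $Spin(32)/Z_2$. One spinor class occurs, and no state lies in the vector class or the other spinor class. For all nonzero charges with $P\in\Lambda$, the index is the coefficient of $q^{Nn-P^2/2}$ in

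$$\frac1q\prod_{p\ge1}\frac{1}{(1-q^p)^{20}(1-yq^p)^2(1-y^{-1}q^p)^2}. \tag{2.14}$$

This is the BPS spectrum of eight transverse bosons and the chiral level-one WZNW model on $Spin(32)/Z_2$, as proposed in [2]. The argument applies equally to $E_8\times E_8$, and it gives the Narain lattice in any dimension when $r=26-d$.

## 3. Heterotic Strings as Solitons Below Ten Dimensions

For smaller rank the form $h$ is not determined by its weight. We shall show that (2.12) and (2.13) leave only eleven possibilities.

Let $U$ be the even self-dual lattice of signature $(1,1)$. The lattice $L\oplus U^{d-6}$ has signature $(\ell-4,4)$ and discriminant form $\mathcal D$. Nikulin's criterion [24, Theorem 1.10.1] decides whether an even lattice with given discriminant form and signature $(t_+,t_-)$ exists. It depends on the signature only through $t_++t_-$, the value of $t_+-t_-$ modulo 8, and the parity of $t_-$. Hence there is a positive definite even lattice $K$ of rank $\ell$ with the same discriminant form.

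The lattice $U^2\oplus K$ has signature $(\ell+2,2)$, and $h$ has the weight $-\ell/2$ required by Borcherds' lift [23, Theorem 13.3]. The lift is an automorphic product $\Psi$ of weight $c(0,0)/2$. Its divisor consists of the hyperplanes orthogonal to dual vectors $\pm\xi$ with $\xi^2>0$, each counted with multiplicity $c(-\xi^2/2,[\xi])$.

The results of Section 2 now become properties of $\Psi$. By (iii) the multiplicities are $0$ or $1$, so $\Psi$ is holomorphic. When the multiplicity is one, $\xi^2=2/t$ and $t\xi$ is a lattice vector, by (2.12). The reflection in $\xi$ then preserves the lattice, so $\Psi$ is reflective. By (2.13) its weight is $\ell/2$. This is the singular weight, the smallest that a nonconstant holomorphic form can have in this signature. It arises here because the neutral wound string must have the same index as the Kaluza–Klein modes.

We use the following classification. Let $K$ be even and positive definite, and suppose that the lift of $h$ to $U^2\oplus K$ is holomorphic, reflective and of singular weight, with $h_0=q^{-1}+O(1)$. Take $K$ as large as possible, so that the classes with $h_\mu\ne0$ generate $\mathcal D$. Then, up to isomorphism, $(\mathcal D,h)$ is one of eleven pairs. Each comes from the character $\sum_\mu h_\mu\Theta_{K+\mu}$ of a holomorphic $c=24$ conformal field theory whose currents have rank $\ell$. This was proved in [18] for regular lattices of even rank, and these restrictions were removed in [20], building on [19].

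The first two columns below list the eleven cases [13,18]. The third gives the minimal number $\nu$ of generators of $\mathcal D$. The last gives the allowed dimensions, which we now derive.

| $\ell$ | $\mathcal D$ | $\nu$ | $d$ |
|---|---|---|---|
| 24 | $0$ | 0 | 6, 7, 8, 9, 10 |
| 16 | $Z_2^{10}$ | 10 | 6, 7, 8, 9 |
| 12 | $Z_3^{8}$ | 8 | 6, 7 |
| 10 | $Z_2^{2}\times Z_4^{6}$ | 8 | 6, 7 |
| 8 | $Z_5^{6}$ | 6 | 6, 7 |
| 8 | $Z_6^{6}$ | 6 | 6, 7 |
| 12 | $Z_2^{10}\times Z_4^{2}$ | 12 | 6 |
| 6 | $Z_7^{5}$ | 5 | 6 |
| 6 | $Z_2\times Z_4\times Z_8^{4}$ | 6 | 6 |
| 6 | $Z_2^{4}\times Z_4^{2}\times Z_3^{5}$ | 6 | 6 |
| 4 | $Z_2^{2}\times Z_4^{2}\times Z_5^{4}$ | 4 | 6 |

The group $\mathcal D$ is a quotient of $\Lambda$, which has rank $r+10-d=\ell+12-2d$. This rank must be at least $\nu$, so

$$d\le6+\tfrac12(\ell-\nu). \tag{3.1}$$

This leaves the entries of the last column and one further case, $Z_3^8$ with $d=8$. In that case $L$ has rank eight, so $L=3\Lambda$. Dividing its quadratic form by three would give an even self-dual lattice of signature $(6,2)$, which does not exist.

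For all the other entries a lattice $L$ does exist. We write $X(p)$ for the lattice $X$ with its form multiplied by $p$. The first row is realized by the even self-dual lattices, and the second by $U(2)\oplus E_8(2)\oplus U^{9-d}$. For $d=7$ the next four rows are realized by

$$U(3)^3\oplus A_2^2,\qquad U(4)^3\oplus A_1^2,\qquad U(5)^3,\qquad U(6)^3 .$$

For $d=6$, Nikulin's criterion applied in the reverse direction produces $L$ from $K$ in every row.

Each entry gives just one spectrum on the circle. The lattice $U\oplus L$ is indefinite, of rank at least $\nu+2$. By [24, Theorem 1.14.2] it is determined by its signature and discriminant form, and every automorphism of $\mathcal D$ lifts to it. The indices (2.10) are therefore unique up to an isometry of the charge lattice. For $d=10$ this isometry relates the two gauge groups in the usual way.

It remains to realize each solution as a heterotic string, which is done by the construction behind [11]. The $c=24$ theory decomposes as $\bigoplus_\mu W_\mu\otimes V_{K+\mu}$, where $V_{K+\mu}$ are the sectors of $\ell$ chiral bosons. The $W_\mu$ have central charge $24-\ell$ and characters $\eta^\ell h_\mu$ [13]. Replace $V_{K+\mu}$ by the Narain sector with momenta in $L+\mu$. Since $K$ and $L$ have the same discriminant form, the result is local and modular invariant.

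Now add $d-2$ transverse coordinates and eight right-moving Green–Schwarz fermions. The left-moving central charge is $(24-\ell)+r+(d-2)=24$, so this is a critical heterotic string with sixteen supercharges. Level matching gives it the BPS indices (2.10). It satisfies (i) and (iii), and it satisfies (ii) because its functions $F_N$ are the Hecke transforms (2.9).

This completes the classification. There are $1,2,2,6,11$ spectra for $d=10,9,8,7,6$. The possible ranks $r=\ell+2-d$ below ten dimensions are

$$\begin{aligned} d=9:&\quad 17,\ 9, &\qquad d=8:&\quad 18,\ 10,\\ d=7:&\quad 19,\ 11,\ 7,\ 5,\ 3, &\qquad d=6:&\quad 20,\ 12,\ 8,\ 6,\ 4,\ 2,\ 0 .\end{aligned}$$

For $d\ge7$ the solutions are the Narain models, the CHL models and the models with triples [25].

## 4. Discussion

The singular core of the soliton plays no role in this derivation. The only low-energy data that enter are the Chern–Simons terms (2.1) and the massless spectrum (2.2). Corrections in $\alpha'$ or in the coupling may change the solution near the core. As long as (i)–(iii) hold and some winding state survives, they cannot change its BPS index.

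The six-dimensional soliton of [26] has $r=20$, so it falls under the elementary case at the end of Section 2. More generally, the possible nonabelian gauge bosons in $d$ dimensions are the vectors $P\in\Lambda$ with $P^2>0$ and $c(-P^2/2,[P])=1$. The enhanced gauge groups, their global forms and their levels on the string thus agree with those of the corresponding heterotic model. This supports the expectation in [2] about WZNW models at points of enhanced symmetry. It also explains the appearance of the $c=24$ theories in [11] without assuming a worldsheet.

The result has definite limits. Assumptions (i)–(iii) are motivated by general principles, but we have not derived them from a definition of quantum gravity. We determine indices, and two theories with equal indices could still differ in their long multiplets or interactions. We have also not excluded a theory in which every winding state has zero index. In the type I theory that possibility is removed by the D-string [4].

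Two extensions would need new ideas. For $\kappa=0$, which includes orbifolds of type II strings and is covered by the constraints of [7–9], the vanishing statement (2.7) is unavailable. For $d<6$ there is no pair of transverse planes to rotate while preserving supersymmetry. The modular form $h$ should still exist in that case, and it would be interesting to know whether it again defines a product of singular weight.
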